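\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Semicircular corners]{Corners of free orthogonal quantum groups are semicircular}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $k\le cN$, with $c>0$ an absolute constant, we prove that the C$^*$-algebra of a $k\times k$ corner of the fundamental matrix of $O_N^+$ is generated by a free semicircular system lying within $O(k/N)$ of the normalized generators in operator norm. If traces are disregarded, every corner, the whole matrix included, can be placed within $6\sqrt k/N$ of a free semicircular system. Both rates are optimal. These results strengthen Brannan's strong asymptotic freeness theorem.
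\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

After multiplication by $\sqrt N$, any fixed collection of entries of a Haar distributed $N\times N$ orthogonal matrix is asymptotically Gaussian; see for example \cite{DiFr}. It is then natural to ask how good the approximation is, and how many entries it can accommodate. The answer depends on the sense of approximation. T.~Jiang \cite{Ji} showed that a $k\times k$ corner is close to a Gaussian matrix in total variation for $k=o(\sqrt N)$, while an entrywise coupling is possible for $o(N/\log N)$ full columns.

This paper treats the same questions for S.~Wang's \emph{free orthogonal quantum group} $O_N^+$ \cite{Wa}. Its algebra $C(O_N^+)$ is the universal C$^*$-algebra generated by the self-adjoint entries of a unitary matrix $[u_{ij}]_{1\le i,j\le N}$, and it carries a tracial Haar state $h$. Let $C_r(O_N^+)\subset L^\infty(O_N^+)$ be the C$^*$-algebra and the von Neumann algebra of the GNS representation of $h$. Throughout, $N\ge3$ and
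\[x_{ij}=x_{ij}^{(N)}=\sqrt N\,u_{ij}\in C_r(O_N^+).\]
The role of the Gaussian matrix is played by a \emph{free semicircular system}, that is, a freely independent family of self-adjoint variables with distribution $\frac1{2\pi}\sqrt{4-t^2}\,dt$. We refer to \cite{NiSp} for free probability. All generated C$^*$-algebras are understood to be unital.

T.~Banica and B.~Collins \cite{BaCo} proved that the joint moments of the $x_{ij}$ converge to those of a free semicircular system. With P.~Zinn-Justin \cite{BaCoZJ} they determined the law of a single generator, which gives convergence of norms in one variable. M.~Brannan then used R.~Vergnioux's property of rapid decay \cite{Ve} to obtain strong convergence in any fixed number of variables.

\begin{thm}[\cite{Br}]\label{thm:Brannan}
Let $\mathbf s=\{s_{ij}\}_{i,j\in\N}$ be a free semicircular system in a tracial von Neumann algebra $(\mc M,\tau)$, and let $\mathbf x^{(N)}=\{x^{(N)}_{ij}\}$. For every non-commutative polynomial $P$,
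\[h(P(\mathbf x^{(N)}))\to\tau(P(\mathbf s))\quad\text{and}\quad\|P(\mathbf x^{(N)})\|\to\|P(\mathbf s)\|\qquad(N\to\infty).\]
\end{thm}

Later work has extended convergence in distribution to the non-tracial quantum groups $O_F^+$ \cite{BrKi}, and has refined the Weingarten expansion \cite{BrCo}. In the opposite direction, M.~Brannan and R.~Vergnioux \cite{BrVe} proved that $L^\infty(O_N^+)$ is not isomorphic to any free group factor. To our knowledge, the optimal rate in Theorem \ref{thm:Brannan} has not been determined, nor have the algebras generated by corners of size $2\le k<N$ been identified.

Our main result shows that the semicircular limit is already present, exactly, at finite $N$, and that it generates the same algebra as the corner. The corner may contain a fixed proportion of all the entries.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ with the following properties.
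\begin{enumerate}
\item If $1\le k\le cN$, then $(C_r(O_N^+),h)$ contains a free semicircular system $\{s_{ij}\}_{i,j\le k}$ such that
\[C^*(s_{ij}:i,j\le k)=C^*(u_{ij}:i,j\le k)\quad\text{and}\quad\max_{i,j\le k}\|\sqrt N\,u_{ij}-s_{ij}\|\le\frac{Ck}N.\]
In particular, $W^*(u_{ij}:i,j\le k)\cong L(\F_{k^2})$.
\item Let $1\le k\le N$. If a tracial von Neumann algebra contains a family $\{x_{ij}\}_{i,j\le k}$ distributed like the corner and a free semicircular system $\{s_{ij}\}_{i,j\le k}$, then
\[\max_{i,j\le k}\|x_{ij}-s_{ij}\|_2\ge\frac k{32(N+1)}.\]
\end{enumerate}
\end{thm}

Theorem \ref{thm:Brannan} follows from (1) by fixing $k$. The rate in (1) is optimal by (2). The range of $k$ is optimal up to the value of $c$, since the conclusion fails for $k=N$ by \cite{BrVe}.

By (2), the whole matrix cannot be approximated in a trace-preserving way. Our second theorem says that it can be approximated once traces are ignored, which is enough for comparing norms.

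\begin{thm}\label{thm:spatial}
Let $1\le k\le N$, and let $\{s_{ij}\}_{i,j\le k}$ be a free semicircular system in a tracial von Neumann algebra. There are faithful unital representations $\pi$ of $C_r(O_N^+)$ and $\pi'$ of $C^*(s_{ij}:i,j\le k)$ on a common Hilbert space such that
\[\max_{i,j\le k}\|\pi(x_{ij})-\pi'(s_{ij})\|\le\frac{6\sqrt k}N.\]
If $N\ge11$, this maximum is at least $\sqrt k/(10N)$ for every such pair of representations.
\end{thm}

The closest precedent for Theorem \ref{thm:main} is the free monotone transport theorem of A.~Guionnet and D.~Shlyakhtenko \cite{GuSh}. It identifies the algebra of a tuple whose conjugate variables are close to the tuple itself in an $\ell^1$-norm on power series, and it applies to $q$-Gaussians for $|q|$ small in terms of the number of variables. Such norms are not suited to $k\asymp N$, because the fourth free cumulant of the corner has on the order of $k^4$ entries of size $1/N$. We prove a different transport criterion (Proposition \ref{prop:transport}), in which polynomials are expanded in M.~Anshelevich's free Appell basis \cite{An} and the coefficients are measured in $\ell^2$. We apply it to a path of laws that joins the corner to the semicircular law, obtained by making $N=q+q^{-1}$ a continuous parameter.

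Several ideas are borrowed. Transport by a flow along a path of laws was used in free probability in \cite{DGS,JLS}. We integrate the flow by Ovsyannikov's classical method \cite{Tr}. The recursion in Lemma \ref{lem:vanish} is that of a dual system, as computed for $q$-Gaussians in \cite{MiSp}. For Theorem \ref{thm:spatial} we perturb deformed creation operators to Cuntz isometries, as in \cite{DyNi}; see \cite{Sh1} for a recent use of the Cuntz relations to prove strong convergence.

Section \ref{sect:prelim} collects what we need about $O_N^+$ and Appell polynomials. Both theorems are proved in Section \ref{sect:main}. Section \ref{sect:applications} gives consequences for $U_N^+$, for polynomials with operator coefficients, and for Wasserstein distances.

\section{Preliminaries}\label{sect:prelim}

\subsection{Quantum numbers}

For $q\in\C$ with $|q|<1$ and $n\ge0$, put
\[\theta_n=q\,\frac{1-q^{2n}}{1-q^{2n+2}},\qquad\omega_n=(1+q^2)\,\frac{1-q^{2n}}{1-q^{2n+2}}.\]
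For $0\le q<1$ and $n\ge1$ we have $\theta_1\le\theta_n\le q$ and $1=\omega_1\le\omega_n\le1+q^2$. Define $q_N\in(0,1)$ by $q_N+q_N^{-1}=N$. Then $Nq_N=1+q_N^2\le1.15$. At $q=q_N$ we have $\theta_1=1/N$, $\omega_n=N\theta_n$ and $\theta_n=[n]_q/[n+1]_q$, where $[n]_q=\frac{q^n-q^{-n}}{q-q^{-1}}$.

\subsection{Peter--Weyl decomposition of $L^2(O_N^+)$}

Here $q=q_N$. By \cite{Ba96}, the irreducible representations $U^n$ of $O_N^+$ act on the ranges $H_n\subset(\C^N)^{\otimes n}$ of the Jones--Wenzl projections $p_n$. One has $\dim H_n=[n+1]_q$ and $U^1\boxtimes U^n\cong U^{n+1}\oplus U^{n-1}$ for $n\ge1$. Define $S_i:H_n\to H_{n+1}$ by $S_i\xi=p_{n+1}(e_i\otimes\xi)$. Then $\sum_{i\le N}S_iS_i^*\le1$. Wenzl's recursion
\[p_{n+1}=1\otimes p_n-\theta_n\sum_{i,j\le N}e_{ij}\otimes p_n(e_{ij}\otimes1)p_n\]
gives the relation (see \cite[Section 1]{HaNe})
\begin{equation}\label{eq:wenzl}
S_i^*S_j=\delta_{ij}-\theta_nS_iS_j^*\quad\text{on }H_n.
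\end{equation}

For $\xi,\eta\in H_n$ let $u^n_{\xi,\eta}=\sum\xi_{i_1\dots i_n}\eta_{j_1\dots j_n}u_{i_1j_1}\cdots u_{i_nj_n}$. By Schur orthogonality, the map $\xi\otimes\eta\mapsto[n+1]_q^{1/2}u^n_{\xi,\eta}$ identifies $\bigoplus_nH_n\otimes H_n$ with $L^2(O_N^+)$. The product $u_{ij}u^n_{\xi,\eta}$ is the sum of $u^{n+1}_{S_i\xi,S_j\eta}$ and a coefficient of $U^{n-1}$. Since $u_{ij}$ is self-adjoint, it follows that
\begin{equation}\label{eq:PW}
x_{ij}=L_{ij}+L_{ij}^*,\qquad L_{ij}=\omega_{n+1}^{1/2}\,S_i\otimes S_j\quad\text{on }H_n\otimes H_n.
\end{equation}

\subsection{Free Appell polynomials}

Let $I$ be a finite alphabet and $\mc P=\C\langle X_a:a\in I\rangle$, with $X_a^*=X_a$. Write $X_w$ for the monomial associated with a word $w$. The free difference quotients are $\partial_aX_w=\sum_{w=yay'}X_y\otimes X_{y'}$.

A \emph{law} is a tracial state $\mu$ on $\mc P$ for which the $X_a$ act boundedly in the GNS representation. They then generate a C$^*$-algebra $C^*(\mu)$ on which $\mu$ is faithful. Any tuple with law $\mu$ in a C$^*$-algebra with a faithful trace generates a copy of $C^*(\mu)$.

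Let $\mc F=\bigoplus_n\mc F_n$ be the algebraic Fock space, where $\mc F_n$ has orthonormal basis $\{e_w:|w|=n\}$. We write $\Omega=e_\emptyset$ and $\ell_ae_w=e_{aw}$. The conjugate-linear involution $\zeta\mapsto\zeta^*$ on $\mc F$ reverses words. For a unital linear functional $\mu$ on $\mc P$, define $T:\mc P\to\mc F$ by
\begin{equation}\label{eq:T}
TX_w=\sum_{w=y_0b_1y_1\cdots b_my_m}\mu(X_{y_0})\cdots\mu(X_{y_m})\,e_{b_1\cdots b_m},
\end{equation}
where $m\ge0$, the $b_i$ are letters and the $y_i$ are possibly empty words. We call the $b_i$ the \emph{kept letters} and the $y_i$ the \emph{gaps}.

The map $T$ is unitriangular with respect to the degree. Let $A=T^{-1}$. The polynomials $A(w)=A(e_w)$ are the free Appell polynomials of \cite{An}. They satisfy $\mu(A(\zeta))=\langle\zeta,\Omega\rangle$, and $A(\zeta^*)=A(\zeta)^*$ if $\mu$ is a law. Set $\Gamma(y,w)=\mu(A(y)A(w))$, and let $\kappa(w)$ denote the free cumulants of $\mu$.

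For $P,V,P'\in\mc P$, let $T^\circ(P,V,P')$ be the part of the expansion \eqref{eq:T} of $T(PVP')$ in which at least one letter of $V$ is kept. This is defined on monomials and extended trilinearly.

\begin{lem}\label{lem:appell}
We have
\begin{align}
\partial_aA(w)&=\sum_{w=yay'}A(y)\otimes A(y'),\label{eq:dA}\\
T(A(y)A(w))&=\sum\Gamma(y'',w'')\,e_{y'w'},\label{eq:prod}\\
T^\circ(A(y),A(z),A(w))&=\sum\Gamma(y'',z_1)\Gamma(z_3,w'')\,e_{y'z_2w'}.\label{eq:triple}
\end{align}
The last two sums run over $y=y'y''$ and $w=w''w'$, and in \eqref{eq:triple} also over $z=z_1z_2z_3$ with $z_2\ne\emptyset$. If $\mu(X_a)=0$ for all $a$, then $\Gamma(a,w)=\kappa(aw)$.
\end{lem}

\begin{proof}
Singling out a kept letter $a$ in \eqref{eq:T} shows that $(T\otimes T)\partial_aP$ is obtained from $TP$ by the map $e_w\mapsto\sum_{w=yay'}e_y\otimes e_{y'}$. This is \eqref{eq:dA}.

Suppose that we leave the last gap in \eqref{eq:T} unevaluated. Cutting at the last kept letter, we see that the resulting map $\mc P\to\mc F\otimes\mc P$ is
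\[P\mapsto\Omega\otimes P+\sum_a\big(T(\cdot)\otimes e_a\otimes\id\big)\partial_aP.\]
By \eqref{eq:dA} it sends $A(y)$ to $\sum_{y=y'y''}e_{y'}\otimes A(y'')$. Likewise, leaving the first gap unevaluated sends $A(w)$ to $\sum A(w'')\otimes e_{w'}$. Leaving both unevaluated, with at least one letter kept, sends $A(z)$ to $\sum_{z_2\ne\emptyset}A(z_1)\otimes e_{z_2}\otimes A(z_3)$. In a product, adjacent unevaluated gaps merge into one gap, to which $\mu$ is applied. This proves \eqref{eq:prod} and \eqref{eq:triple}.

Finally, grouping the moment--cumulant formula by the block of the first letter gives $\mu(X_aP)=\sum_w\kappa(aw)\langle TP,e_w\rangle$. Take $P=A(w)$.
\end{proof}

\section{Main results}\label{sect:main}

\subsection{A transport criterion}

For $\rho\ge1$, let $\mc B_\rho$ be the completion of $\mc F$ in the norm $\|\zeta\|_\rho=\sum_n\rho^n\|\zeta_n\|$, where $\zeta_n\in\mc F_n$ are the components of $\zeta$. Given a law $\mu$, put $\zeta\star\eta=T(A(\zeta)A(\eta))$. We consider laws satisfying, for some $M\ge1$,
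\begin{equation}\label{eq:H}
\|A(\zeta)\|_{L^2(\mu)}\le M^n\|\zeta\|\qquad(\zeta\in\mc F_n,\ n\ge0).
\end{equation}

\begin{lem}\label{lem:banach}
Assume \eqref{eq:H} and let $\rho\ge2M$. Then $\|\zeta\star\eta\|_\rho\le4\|\zeta\|_\rho\|\eta\|_\rho$, and $A$ extends to a $*$-homomorphism $(\mc B_\rho,\star)\to C^*(\mu)$ of norm at most $4$.
\end{lem}

\begin{proof}
By Cauchy--Schwarz, the matrix $[\Gamma(y,w)]_{|y|=i,|w|=j}$ has operator norm at most $M^{i+j}$. Let $\zeta\in\mc F_n$ and $\eta\in\mc F_m$. By \eqref{eq:prod}, the part of $\zeta\star\eta$ with $|y''|=i$ and $|w''|=j$ is the product of this matrix with two matrices of Hilbert--Schmidt norms $\|\zeta\|$ and $\|\eta\|$. It lies in $\mc F_{n+m-i-j}$. Since $\sum_{i,j}(M/\rho)^{i+j}\le4$, the first claim follows. For $P=A(\zeta)$ it gives $\mu((P^*P)^m)\le(4\|\zeta\|_\rho)^{2m}$ for all $m$, so $\|P\|\le4\|\zeta\|_\rho$ by faithfulness.
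\end{proof}

For a path of laws $\mu_t$ we write $T_t,A_t,\Gamma_t,\star_t$ for the associated objects, and $x_a^t$ for the generators of $C^*(\mu_t)$. A dot denotes differentiation along the path.

\begin{prop}\label{prop:transport}
Let $(\mu_t)_{0\le t\le t_0}$ be laws with $\mu_t(X_a)=0$ whose moments are $C^1$ in $t$. Suppose that they satisfy \eqref{eq:H} with a common $M$, and put $R=5M$. Suppose also that there are continuous paths $t\mapsto v_a^t=(v_a^t)^*\in\mc B_R$, $a\in I$, such that for every word $w$
\begin{equation}\label{eq:cont}
\dot\mu_t(X_w)=\sum_{w=yay'}\mu_t\big(X_y\,A_t(v_a^t)\,X_{y'}\big).
\end{equation}
Then there is a trace-preserving isomorphism $\Phi:C^*(\mu_0)\to C^*(\mu_{t_0})$ with
\[\max_a\|\Phi(x_a^0)-x_a^{t_0}\|\le5t_0\max_{a,t}\|v_a^t\|_R.\]
If all odd moments vanish and the $v_a^t$ are supported in odd degrees, then $\Phi$ can be chosen to intertwine the automorphisms $x_a\mapsto-x_a$.
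\end{prop}

\begin{proof}
Put $K=16\max_t\sum_a\|v_a^t\|_R$. We may assume $K>0$, since otherwise the path is constant.

\emph{Step 1: the generator.} We omit $t$ from the notation in this step. Define
\begin{equation}\label{eq:L}
\mc Le_w=\sum_{w=y'y''aw''w'}\ \sum_{z_1,\,z_2\ne\emptyset,\,z_3}\langle v_a,e_{z_1z_2z_3}\rangle\,\Gamma(y'',z_1)\Gamma(z_3,w'')\,e_{y'z_2w'}.
\end{equation}
Consider this operator on $\mc F_n$. Fix the letter $a$, the length of $y'$, the lengths $i,j,i',j'$ of $y'',w'',z_1,z_3$, and $m=|z_1z_2z_3|$. The corresponding part of $\mc L$ has the form $1\otimes\Lambda\otimes1$. Here $\Lambda$ is the tensor product of two blocks of $\Gamma$ and the functional $\langle\cdot,e_a\rangle$, followed by $(v_a)_m$ viewed as a Hilbert--Schmidt operator $\mc F_{i'}\otimes\mc F_{j'}\to\mc F_{m-i'-j'}$. Hence $\|\Lambda\|\le M^{i+j+i'+j'}\|(v_a)_m\|$, and $\Lambda$ changes the degree by $m-1-i-j-i'-j'$. There are at most $n$ choices for $|y'|$. Summing, we obtain
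\[\|\mc L\zeta\|_\rho\le\frac{16n}\rho\sum_a\|v_a\|_\rho\,\|\zeta\|_\rho\qquad(\zeta\in\mc F_n,\ 2M\le\rho\le R).\]
As $n(\rho'/\rho)^n\le\rho'/(\rho-\rho')$ for $\rho'<\rho$, this implies
\begin{equation}\label{eq:cauchy}
\|\mc L\zeta\|_{\rho'}\le\frac K{\rho-\rho'}\|\zeta\|_\rho\qquad(2M\le\rho'<\rho\le R).
\end{equation}
By density and these uniform bounds, $\mc L_t:\mc B_\rho\to\mc B_{\rho'}$ and $\star_t$ depend strongly continuously on $t$. Note that $\mc L\Omega=0$, and that $\langle\mc L\zeta,\Omega\rangle=0$ because $z_2\ne\emptyset$.

Let $\nabla:\mc P\to\mc B_R$ be the derivation given by $\nabla X_w=\sum_{w=yay'}TX_y\star v_a\star TX_{y'}$. We claim that
\begin{equation}\label{eq:key}
\nabla=\dot T+\mc LT.
\end{equation}
First let $v_a\in\mc F$ be arbitrary. Put $V_a=A(v_a)$, and let $\nu(X_w)$ be the right side of \eqref{eq:cont}. Expand $\nabla X_w=\sum T(X_yV_aX_{y'})$ using \eqref{eq:T}. The terms in which no letter of $V_a$ is kept add up to $T'X_w$, where $T'$ is obtained from \eqref{eq:T} by replacing each factor $\mu$ in turn by $\nu$ and summing. The remaining terms add up to $\sum T^\circ(X_y,V_a,X_{y'})$. This expression is linear in the $\partial_aX_w$, so \eqref{eq:dA} and \eqref{eq:triple} identify it with $\mc LTX_w$. Thus $\nabla=T'+\mc LT$.

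On a fixed polynomial, both sides of this identity are continuous in $(v_a)\in\mc B_R^I$. It therefore holds for the given $v_a$, for which $\nu=\dot\mu$ and $T'=\dot T$. This proves \eqref{eq:key}. In particular $\mc Le_a=v_a$, and $\mc L$ commutes with the involution.

\emph{Step 2: the flow.} Consider the equation
\begin{equation}\label{eq:ode}
\dot\zeta(t)=-\mc L_t\zeta(t).
\end{equation}
Dividing $[\rho',\rho]$ into $m$ equal parts in \eqref{eq:cauchy}, we see that an $m$-fold time-ordered integral of $\mc L$ between times $r$ and $t$ has norm at most
\[\frac{|t-r|^m}{m!}\Big(\frac{Km}{\rho-\rho'}\Big)^m\le\Big(\frac{eK|t-r|}{\rho-\rho'}\Big)^m\]
as a map $\mc B_\rho\to\mc B_{\rho'}$. Let $|t-r|\le M/(2eK)$. For $3M\le\rho\le R$, the Picard series then converges to an operator $U_{t,r}:\mc B_\rho\to\mc B_{\rho-M}$ of norm at most $2$, and $t\mapsto U_{t,r}\zeta$ solves \eqref{eq:ode} with value $\zeta$ at time $r$.

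The same estimate, applied on successive short intervals, shows that a solution which is continuous in some $\mc B_\rho$ with $\rho>2M$ is determined by its value at one time. Consequently $U_{r,t}U_{t,r}\zeta=\zeta$ for $\zeta\in\mc B_R$. By Step 1, $U_{t,r}$ fixes $\Omega$, preserves $\langle\cdot,\Omega\rangle$ and commutes with the involution.

Next, differentiate $T_t(PP')=T_tP\star_tT_tP'$. Using \eqref{eq:key} and the Leibniz rule for $\nabla$, we obtain, for fixed $\zeta,\eta\in\mc F$,
\[\frac d{dt}(\zeta\star_t\eta)=\mc L_t\zeta\star_t\eta+\zeta\star_t\mc L_t\eta-\mc L_t(\zeta\star_t\eta).\]
By Lemma \ref{lem:banach} and \eqref{eq:cauchy}, the integrated form of this identity extends to $\zeta,\eta\in\mc B_\rho$ as an identity in $\mc B_{\rho'}$, for $2M\le\rho'<\rho\le R$. The product rule now shows that, for $\zeta,\eta\in\mc F$, the path $t\mapsto U_{t,r}\zeta\star_tU_{t,r}\eta$ solves \eqref{eq:ode} in $\mc B_{3M}$. By uniqueness,
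\[U_{t,r}(\zeta\star_r\eta)=U_{t,r}\zeta\star_tU_{t,r}\eta.\]

\emph{Step 3: the isomorphism.} By Step 2, $P\mapsto A_tU_{t,r}T_rP$ is a unital $*$-homomorphism $\mc P\to C^*(\mu_t)$ that pulls $\mu_t$ back to $\mu_r$. As the traces are faithful, it extends to a trace-preserving embedding $\Phi_{t,r}:C^*(\mu_r)\to C^*(\mu_t)$. By continuity, $\Phi_{t,r}A_r=A_tU_{t,r}$ on $\mc B_{3M}$. For $\zeta\in\mc F$ we thus have
\[\Phi_{r,t}\Phi_{t,r}A_r\zeta=A_rU_{r,t}U_{t,r}\zeta=A_r\zeta.\]
Interchanging $r$ and $t$, we conclude that $\Phi_{t,r}$ is an isomorphism.

Since $\mc L_te_a=v_a^t$, the Picard series and Lemma \ref{lem:banach} give
\[\|\Phi_{t,r}(x_a^r)-x_a^t\|\le4|t-r|\max_{b,t'}\|v_b^{t'}\|_R+O(|t-r|^2),\]
uniformly in $r$. We obtain $\Phi$ by composing these isomorphisms along a sufficiently fine partition of $[0,t_0]$. Under the parity assumptions, $T_t$ and $\mc L_t$ preserve the parity of the degree, which proves the last assertion.
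\end{proof}

\subsection{Interpolating the corners}

Fix $k\ge1$, and let $I=\{1,\dots,k\}^2$ and $E=\C^k$. A word in $I$ consists of a row word and a column word of the same length, so $\mc F_n=E^{\otimes n}\otimes E^{\otimes n}$.

For complex $|q|<1$, define $d_i:E^{\otimes n}\to E^{\otimes(n-1)}$ by $d_i\Omega=0$ and
\begin{equation}\label{eq:drec}
d_i(e_j\otimes\xi)=\delta_{ij}\xi-\theta_n\,e_i\otimes d_j\xi\qquad(\xi\in E^{\otimes n}).
\end{equation}
Iterating, and writing $j_0=i$, we find a form of the Frenkel--Khovanov formula \cite{FrKh}:
\begin{equation}\label{eq:dexp}
d_ie_{j_1\dots j_n}=\sum_{r=0}^{n-1}\beta_{n,r}\,\delta_{j_rj_{r+1}}\,e_{j_0\dots j_{r-1}j_{r+2}\dots j_n},\qquad\beta_{n,r}=(-q)^r\,\frac{1-q^{2n-2r}}{1-q^{2n}}.
\end{equation}
For $a=(i,j)$ let $\alpha_a=\omega_n\,d_i\otimes d_j$ on $\mc F_n$, and define
\[\mu_q(P)=\langle P(\ell+\alpha)\Omega,\Omega\rangle,\]
where $P(\ell+\alpha)$ is obtained by substituting $\ell_a+\alpha_a$ for $X_a$. The odd moments of $\mu_q$ vanish. The even ones are rational functions of $q$ without poles in the unit disc.

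The map $P\mapsto P(\ell+\alpha)\Omega$ is unitriangular. Its inverse $Q:\mc F\to\mc P$ satisfies
\begin{equation}\label{eq:Q}
X_aQ(\zeta)=Q((\ell_a+\alpha_a)\zeta),\qquad\mu_q(Q(\zeta))=\langle\zeta,\Omega\rangle.
\end{equation}

\begin{lem}\label{lem:path}
The functional $\mu_0$ is the law of a free semicircular system. For $N\ge\max(k,3)$, $\mu_{q_N}$ is the law of $\{x_{ij}\}_{i,j\le k}$. For $0\le q\le1/(2k)$, $\mu_q$ is a law, the spaces $\mc F_n$ are orthogonal for the form $\langle\zeta,\eta\rangle_q=\mu_q(Q(\eta)^*Q(\zeta))$, and
\begin{equation}\label{eq:gram}
4^{-n}\|\zeta\|^2\le\|\zeta\|_q^2\le2^n\|\zeta\|^2\qquad(\zeta\in\mc F_n).
\end{equation}
\end{lem}

\begin{proof}
At $q=0$ we have $\alpha_a=\ell_a^*$, which gives the first claim. At $q=q_N$, define $J:\mc F\to L^2(O_N^+)$ by $Je_{a_1\dots a_n}=L_{a_1}\cdots L_{a_n}1$. Comparing \eqref{eq:wenzl} with \eqref{eq:drec} gives $L_a^*J=J\alpha_a$. Hence $x_aJ=J(\ell_a+\alpha_a)$ by \eqref{eq:PW}, which proves the second claim. In particular $\mu_q$ is tracial for infinitely many $q$, and so by rationality for all $q$.

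Let $0\le q\le1/(2k)$. Define forms on the spaces $E^{\otimes n}$ recursively by $(\Omega,\Omega)=1$ and $(\xi,e_i\otimes\eta)=(d_i\xi,\eta)$. Assume that up to degree $n$ they are Hermitian and positive definite, and that the $d_i$ are contractions for them. By \eqref{eq:drec}, for $\xi_j,\eta_i\in E^{\otimes n}$,
\[\Big(\sum_je_j\otimes\xi_j,\sum_ie_i\otimes\eta_i\Big)=\sum_i(\xi_i,\eta_i)-\theta_n\Big(\sum_jd_j\xi_j,\sum_id_i\eta_i\Big).\]
So the form in degree $n+1$ is Hermitian. As $k\theta_n\le\frac12$, its value on $\sum e_j\otimes\xi_j$ lies between $\frac12\sum(\xi_j,\xi_j)$ and $\sum(\xi_j,\xi_j)$. The maps $\xi\mapsto e_i\otimes\xi$ and their adjoints $d_i$ are therefore contractions, and the induction continues. We obtain $2^{-n}\|\xi\|^2\le(\xi,\xi)\le\|\xi\|^2$ on $E^{\otimes n}$.

Give $\mc F_n$ the tensor square of this form multiplied by $\omega_1\cdots\omega_n$, and declare different degrees orthogonal. This inner product satisfies \eqref{eq:gram}. With respect to it, $\ell_a$ is bounded and has adjoint $\alpha_a$. Hence $\mu_q$ is a law, and the inner product is $\langle\cdot,\cdot\rangle_q$.
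\end{proof}

\subsection{Uniform estimates}

For complex $|q|<1$, let $T,A,\kappa$ be associated with $\mu_q$. We now estimate the change of basis $B=TQ:\mc F\to\mc F$ from orthogonal polynomials to Appell polynomials. Both $B$ and $B^{-1}$ are unitriangular, preserve the parity of the degree, and have matrix entries holomorphic in the unit disc. Let $B_{m,n}$ and $(B^{-1})_{m,n}$ denote their blocks $\mc F_n\to\mc F_m$.

\begin{lem}\label{lem:vanish}
The blocks $B_{n-2j,n}$ and $(B^{-1})_{n-2j,n}$ vanish to order at least $j$ at $q=0$.
\end{lem}

\begin{proof}
Say that an operator $Z$ on $\mc F$ has \emph{left depth} $\le p$ if $Ze_{yw}=Ze_y\otimes e_w$ whenever $|y|\ge p$. Say that it has \emph{right depth} $\le p$ if $Ze_{yw}=e_y\otimes Ze_w$ whenever $|w|\ge p$. The latter holds if and only if all the commutators $[Z,\ell_b]$ vanish on words of length $\ge p$. If $Z$ has left depth $\le p$ and $Z'$ has right depth $\le p'$, then $[Z,Z']$ vanishes on words of length $\ge p+p'$. We write $Z^{(m)}$ for the coefficient of $q^m$ in the Taylor series of $Z$.

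For $r,r'\le n-1$ we have
\[\omega_n\beta_{n,r}\beta_{n,r'}=(1+q^2)(-q)^{r+r'}+O(q^{n+1}).\]
So for $n\ge m+1$, the coefficient of $q^m$ does not depend on $n$, and it vanishes unless $r+r'\le m$. By \eqref{eq:dexp}, $\alpha_b^{(m)}$ has left depth $\le m+1$.

Let $D_a=(\id\otimes\mu_q)\partial_a:\mc P\to\mc P$. By \eqref{eq:dA}, $D_aA(w)=A(y)$ if $w=ya$, and $D_aA(w)=0$ if $w$ does not end in $a$. Putting $\widehat D_a=Q^{-1}D_aQ$, we get
\begin{equation}\label{eq:BD}
\langle B\zeta,e_{b_1\dots b_m}\rangle=\langle\widehat D_{b_1}\cdots\widehat D_{b_m}\zeta,\Omega\rangle.
\end{equation}
Fix $a$ and write $\widehat D_a=\sum_{j\ge0}Y_j$, where $Y_j$ lowers the degree by $2j+1$. The operator $Y_0$ deletes a final letter $a$. It is independent of $q$ and has right depth $\le1$.

We have $D_a(X_bP)=X_bD_aP+\delta_{ab}\mu_q(P)$. By \eqref{eq:Q}, this says that $[\widehat D_a,\ell_b+\alpha_b]$ is $\delta_{ab}$ times the projection onto $\C\Omega$. Comparing degrees gives $[Y_j,\ell_b]=[\alpha_b,Y_{j-1}]$ for $j\ge1$, and so
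\[[Y_j^{(m)},\ell_b]=\sum_{m'+m''=m}[\alpha_b^{(m')},Y_{j-1}^{(m'')}].\]
By induction on $j$, it follows that $Y_j^{(m)}$ has right depth $\le m+j+1$.

If $m<j$, this depth is at most $2j$. But $Y_j$ kills all words of length $\le2j$, so $Y_j^{(m)}=0$. Thus $Y_j=O(q^j)$, and \eqref{eq:BD} gives the claim for $B$. The claim for $B^{-1}$ follows from $B^{-1}=\sum_p(1-B)^p$, which is a finite sum on each $\mc F_n$.
\end{proof}

The next lemma shows that $k$ enters the estimates only through the product $kq$.

\begin{lem}\label{lem:B}
Let $C_0=4800$. For all $k,n,j$ and all complex $|q|\le\frac14$,
\[\|B_{n-2j,n}\|,\ \|(B^{-1})_{n-2j,n}\|\le C_0^n\,(4k|q|)^j.\]
\end{lem}

\begin{proof}
We first bound the matrix entries. Let $\|\cdot\|_1$ be the $\ell^1$-norm of the coefficients in the bases $(e_w)$ and $(X_w)$, and let $|w|=n$. By \eqref{eq:dexp},
\[\|\alpha_ae_w\|_1\le\tfrac{17}{16}\cdot\tfrac{17}{15}\cdot\big(\tfrac{17}{15}\cdot\tfrac43\big)^2\le3.\]
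Hence $\|Q^{-1}X_w\|_1\le4^n$ and $|\mu_q(X_w)|\le4^n$, so that $\|TX_w\|_1\le5^n$. Induction in \eqref{eq:Q} gives $\|Q(e_w)\|_1\le3^n$.

Both the number of non-crossing partitions of $n$ points and the modulus of their M\"obius function are at most $4^n$, so $|\kappa(w)|\le64^n$. Lemma \ref{lem:appell} gives the recursion
\[A(aw)=X_aA(w)-\sum_{w=w'w'',\ w'\ne\emptyset}\kappa(aw')A(w''),\]
from which $\|A(w)\|_1\le200^n$ by induction. Thus $\|B^{\pm1}e_w\|_1\le800^n$. By Lemma \ref{lem:vanish} and the Schwarz lemma, each entry of the two blocks has modulus at most $800^n(4|q|)^j$.

We now count the non-zero entries. Write $w\to w'$ if the row word and the column word of $w'$ are obtained from those of $w$ by successively deleting adjacent pairs of equal letters. The deletions need not occur at the same places in the two words. This is a partial order, compatible with concatenation.

By \eqref{eq:dexp}, $\alpha_ae_w$ is supported on words $w'$ with $aw\to w'$. Therefore $Q^{-1}X_w$ is supported on $\{w':w\to w'\}$. In particular $\mu_q(X_w)=0$ unless $w\to\emptyset$, so $TX_w$ is supported on the same set. This property of unitriangular matrices is preserved by products and inverses, so it holds for $B^{\pm1}$.

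Given $w$ of length $n$, there are at most $4^n$ words $w'$ with $w\to w'$. Given $w'$ of length $n-2j$, there are at most $(3^nk^j)^2$ words $w$ of length $n$ with $w\to w'$. Indeed, the row word of $w$ is determined by labelling each position as retained, opening a deleted pair, or closing one, and then choosing a letter for each of the $j$ pairs. The same holds for the column word. By Schur's test, the norm of a block is at most $6^nk^j$ times the largest modulus of its entries.
\end{proof}

\begin{prop}\label{prop:field}
There are absolute constants $c_1,C_1>0$ such that the path $(\mu_q)_{0\le q\le c_1/k}$ satisfies all the hypotheses of Proposition \ref{prop:transport}, including the parity assumptions, with $M=3C_0$ and $\|v_a^q\|_R\le C_1k$.
\end{prop}

\begin{proof}
Let $R=15C_0$ and $\epsilon=8kq$. Choose $c_1$ so that $8c_1=\frac12(4RC_0^3)^{-2}$. For $\zeta\in\mc F_n$ with $n\ge1$, \eqref{eq:gram} and Lemma \ref{lem:B} give
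\[\|A(\zeta)\|_{L^2(\mu_q)}=\|B^{-1}\zeta\|_q\le2\cdot2^{n/2}C_0^n\|\zeta\|\le M^n\|\zeta\|.\]
This is \eqref{eq:H}.

Define linear functionals $\gamma_a$ on $\mc F$ by $\gamma_a(e_w)=\dot\kappa(aw)/(|w|+1)$. We claim that
\begin{equation}\label{eq:gamma}
\dot\mu_q(X_w)=\sum_{w=yay'}\gamma_a(TX_{y'y}).
\end{equation}
Differentiate the moment--cumulant formula, and sum over all the blocks other than the differentiated one. Since $\mu_q$ is tracial, this gives
\[\dot\mu_q(X_w)=\sum_{\emptyset\ne V\subset\{1,\dots,|w|\}}\dot\kappa(w|_V)\prod_J\mu_q(X_{w|_J}),\]
where $J$ runs over the cyclic intervals between consecutive points of $V$. The cumulants are cyclically invariant. So by \eqref{eq:T}, the term of \eqref{eq:gamma} in which $a$ occupies position $p$ is the same sum, restricted to $V\ni p$ and weighted by $1/|V|$. Summing over $p$ proves the claim.

By Lemma \ref{lem:appell} and \eqref{eq:Q},
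\[\kappa(aw)=\mu_q(X_aQ(B^{-1}e_w))=\langle B^{-1}e_w,e_a\rangle.\]
Hence $\gamma_a$ vanishes in even degrees and in degree one. For $j\ge1$, apply Lemma \ref{lem:B} and Cauchy's estimate on the circle of radius $q$ about $q$. This gives
\[\|\gamma_a|_{\mc F_{2j+1}}\|\le q^{-1}C_0^{2j+1}\epsilon^j=8k\,C_0^{2j+1}\epsilon^{j-1},\]
and the final bound extends to $q=0$ by continuity. For $n=2m+1$ with $m\ge1$, another application of Lemma \ref{lem:B} yields
\[\|\gamma_a\circ B|_{\mc F_n}\|\le\sum_{j=1}^m8kC_0^{2j+1}\epsilon^{j-1}\cdot C_0^n\epsilon^{m-j}\le8km\,C_0^{2n}\epsilon^{m-1}.\]
In all other degrees $\gamma_a\circ B$ is zero.

Let $g_{a,m}\in\mc F_n$ be the vector with $\langle\zeta,g_{a,m}\rangle_q=\gamma_a(B\zeta)$ for all $\zeta\in\mc F_n$. By \eqref{eq:gram}, $\|g_{a,m}\|\le4^n\|\gamma_a\circ B|_{\mc F_n}\|$. Therefore
\[\|Bg_{a,m}\|_R\le2(RC_0)^n\|g_{a,m}\|\le16km\,(4RC_0^3)^{2m+1}\epsilon^{m-1}.\]
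By the choice of $c_1$, the series $f_a=\sum_{m\ge1}(Bg_{a,m})^*$ converges in $\mc B_R$, uniformly in $q$, and $\|f_a\|_R\le C_1k$ for an absolute constant $C_1$. Its terms are continuous in $q$ and supported in odd degrees.

Since $A(f_a)=\sum_mQ(g_{a,m})^*$, we have $\mu_q(A(f_a)Q(\zeta))=\gamma_a(B\zeta)$ for all $\zeta\in\mc F$. That is, $\mu_q(A(f_a)P)=\gamma_a(TP)$ for all $P\in\mc P$. By \eqref{eq:gamma} and traciality, $(f_a)$ solves \eqref{eq:cont}. Taking adjoints shows that $(f_a^*)$ does too, so we may take $v_a^q=\frac12(f_a+f_a^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Take $c=c_1/2$. If $k\le cN$, then $q_N\le c_1/k$. By Lemma \ref{lem:path}, $C^*(\mu_{q_N})$ is the C$^*$-algebra of the corner and $\mu_0$ is the semicircular law. Propositions \ref{prop:transport} and \ref{prop:field} give a trace-preserving isomorphism $\Phi:C^*(\mu_0)\to C^*(\mu_{q_N})$. The elements $s_a=\Phi(x_a^0)$ form a free semicircular system generating the corner algebra, and
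\[\|s_a-x_a\|\le5q_NC_1k\le6C_1k/N.\]

(2) Consider the $k\times k$ matrices $\mathbf X=[x_{ij}]$ and $\mathbf S=[s_{ij}]$, with $L^p$-norms taken for the normalized trace. In order four, the Weingarten matrix of $O_N^+$ \cite{BaCo} is indexed by the two non-crossing pairings. Its diagonal entries are $\frac1{N^2-1}$ and its off-diagonal entries are $\frac{-1}{N(N^2-1)}$. Summing the moments of $x_{ij}x_{il}x_{ml}x_{mj}$ gives
\[\|\mathbf X\|_4^4=\frac{N^2}{N^2-1}\Big(2k^2-\frac{k^3+k}N\Big),\qquad\text{while}\qquad\|\mathbf S\|_4^4=2k^2.\]
Since $2k^2\le k^3+k$, we get $\|\mathbf S\|_4^4-\|\mathbf X\|_4^4\ge k^3/(N+1)$. The Fock model $s_a=\ell_a+\ell_a^*$ shows that $\|\mathbf S\|\le2\sqrt k$. By convexity of $\|\cdot\|_4^4$,
\[\frac{k^3}{N+1}\le4\|\mathbf S\|^3\,\|\mathbf S-\mathbf X\|_2\le32k^2\max_{i,j}\|s_{ij}-x_{ij}\|_2.\qedhere\]
\end{proof}

\subsection{Approximation of the whole matrix}

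In this subsection $q=q_N$.

\begin{proof}[Proof of Theorem \ref{thm:spatial}]
For $a=(i,j)\in I$, let $K_a=S_i\otimes S_j$ on $L^2(O_N^+)=\bigoplus H_n\otimes H_n$. By \eqref{eq:PW}, $\|x_a-K_a-K_a^*\|\le q^2\le1/(2N)$. We shall find isometries $V_a$ with mutually orthogonal ranges, acting on a multiple of $L^2(O_N^+)$, such that
\[\sum_aV_aV_a^*\ne1\quad\text{and}\quad\|V_a-K_a\|\le2.3\sqrt k/N.\]
By the uniqueness of the Cuntz--Toeplitz algebra \cite{Cu} (Coburn's theorem if $k=1$), the assignment $\pi'(s_a)=V_a+V_a^*$ then defines a faithful representation. The upper bound follows, with $\pi$ a multiple of the GNS representation.

Suppose first that $k\le N/2$. Let $\mathsf S=(S_1,\dots,S_k):E\otimes H_n\to H_{n+1}$, which is a contraction. Define $Y:H_{n-1}\to E\otimes H_n$ by $Y\xi=\sum_{i\le k}e_i\otimes S_i\xi$, so that $\|Y\|\le\sqrt k$. By \eqref{eq:wenzl}, $\mathsf S^*\mathsf S=1-\theta_nYY^*$, and $\theta_n\|Y\|^2\le0.6$. On $[0,0.6]$ we can write $(1-t)^{-1/2}=1+tf(t)$ with $0\le f\le1$. The components $W_i:H_n\to H_{n+1}$ of the isometry $\mathsf S(\mathsf S^*\mathsf S)^{-1/2}$ thus satisfy
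\[W_i-S_i=\theta_n\,\mathsf S\,f(\theta_nYY^*)\,YS_i^*,\qquad\|W_i-S_i\|\le q\sqrt k.\]
We take $V_a=W_i\otimes W_j$. The ranges are orthogonal to the vector $1$, and $\|V_a-K_a\|\le2q\sqrt k$.

Suppose now that $k>N/2$, and work on $\mc H=L^2(O_N^+)\otimes\ell^2(\N)$. The row $\mathsf K=(K_a)_{a\in I}:\C^I\otimes\mc H\to\mc H$ is a contraction whose range is orthogonal to $1\otimes\ell^2(\N)$. Choose an isometry $J$ from $\C^I\otimes\mc H$ onto a proper subspace of $1\otimes\ell^2(\N)$. Let $V_a$ be the components of the isometry $\mathsf K+J(1-\mathsf K^*\mathsf K)^{1/2}$. Since $S_i^*S_i\ge1-q$ by \eqref{eq:wenzl},
\[\|V_a-K_a\|^2=\|1-K_a^*K_a\|\le2q\le4.6\,k/N^2.\]
This completes the proof of the upper bound.

For the lower bound, let $N\ge11$, so that $q\le0.092$. Put $Z=\sum_{j\le k}S_j^2$ and $G=\sum_{j\le k}S_j^*S_j$. Then $k(1-q)\le G\le k$, and \eqref{eq:wenzl} gives, on $H_n$,
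\[Z^*Z=G-\theta_{n+1}G^2\le k(1-0.8\,k/N).\]
Expanding the squares by means of \eqref{eq:PW}, we obtain
\[\Big\|\sum_{j\le k}x_{1j}^2\Big\|\le(1+q^2)(k+1+2\|Z\|)\le(\sqrt k+1)^2+4kq^2-\frac{0.8\,k^{3/2}}N\le(\sqrt k+1)^2-\frac{0.4\,k^{3/2}}N.\]
So the row $(x_{11},\dots,x_{1k})$ has norm at most $\sqrt k+1-k/(10N)$. The row $(s_{11},\dots,s_{1k})$ has norm $\sqrt k+1$, because $\sum_js_{1j}^2$ is free Poisson with rate $k$. These two norms differ by at most $\sqrt k\max_j\|\pi(x_{1j})-\pi'(s_{1j})\|$, and the lower bound follows.
\end{proof}

\section{Some applications and consequences}\label{sect:applications}

\subsection{Corners of $U_N^+$}

Let $\tilde u_{ij}$ be the generators of Wang's free unitary quantum group $U_N^+$. Their strong convergence to a free circular system was proved in \cite{Br}. Theorem \ref{thm:main} improves this as well.

\begin{cor}\label{cor:unitary}
If $1\le k\le cN$, then $C^*(\tilde u_{ij}:i,j\le k)\subset C_r(U_N^+)$ is generated by a free circular system $\{c_{ij}\}_{i,j\le k}$ with $\|\sqrt N\,\tilde u_{ij}-c_{ij}\|\le Ck/N$. In particular, $W^*(\tilde u_{ij}:i,j\le k)\cong L(\F_{2k^2})$.
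\end{cor}

\begin{proof}
By \cite{Ba97}, we may identify $\sqrt N\,\tilde u_a$ with $zx_a$ in a reduced free product, where $z$ is a Haar unitary free from $C_r(O_N^+)$. Put $c_a=zs_a$, with $s_a$ as in the proof of Theorem \ref{thm:main}(1). The $*$-distribution of $(zs_a)$ is the large $N$ limit of that of $(zx_a)$, which is circular by \cite{BaCo}. The norm estimate is immediate.

By the parity statement in Proposition \ref{prop:transport}, each $s_a$ is a norm limit of odd polynomials in the $x_b$, and conversely. For odd $n$,
\[zx_{b_1}x_{b_2}\cdots x_{b_n}=(zx_{b_1})(zx_{b_2})^*\cdots(zx_{b_n}),\]
and the same identity holds for the $s_b$. Hence $(zx_a)$ and $(zs_a)$ generate the same C$^*$-algebra.
\end{proof}

\subsection{Polynomials with operator coefficients}

Theorem \ref{thm:spatial} gives a form of Theorem \ref{thm:Brannan} in which the number of variables and the coefficient algebra may both vary with $N$.

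\begin{cor}\label{cor:coeff}
Let $\mc C$ be any unital C$^*$-algebra, and let $P=\sum_wc_w\otimes X_w$ be a polynomial with coefficients $c_w\in\mc C$ in the variables $X_{ij}$, $i,j\le k\le N$. Then, for the minimal tensor norms,
\[\Big|\,\|P(\mathbf x^{(N)})\|-\|P(\mathbf s)\|\,\Big|\le\frac{6\sqrt k}N\sum_w|w|\,3^{|w|-1}\|c_w\|.\]
If $P=P^*$, the same bound holds for the Hausdorff distance between the two spectra.
\end{cor}

\begin{proof}
Faithful representations preserve minimal tensor norms and spectra. By \eqref{eq:PW}, $\|x_a\|\le3$, and $\|s_a\|=2$. So it suffices to apply Theorem \ref{thm:spatial} and replace the letters of each monomial one at a time.
\end{proof}

For a fixed polynomial the error is therefore $O(1/N)$. This order is attained by $P=X_{11}$, as the last part of the proof of Theorem \ref{thm:spatial} shows.

\subsection{Wasserstein distances}

Following P.~Biane and D.~Voiculescu \cite{BiVo}, but taking a maximum over the entries, let $W_p(k,N)$ be the infimum of $\max_{i,j\le k}\|x_{ij}-s_{ij}\|_p$ over all joint realizations of the corner and a free semicircular system in a tracial von Neumann algebra.

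\begin{cor}
Uniformly in $1\le k\le N$ and $2\le p\le\infty$, we have $W_p(k,N)\asymp k/N$. In particular, $W_p(k,N)\to0$ if and only if $k=o(N)$.
\end{cor}

\begin{proof}
The lower bound is Theorem \ref{thm:main}(2). The upper bound is Theorem \ref{thm:main}(1) if $k\le cN$. Otherwise it follows from $W_p(k,N)\le5$.
\end{proof}

\subsection{Concluding remarks}

The constant $c$ produced by our proof is very small, and we have not tried to optimize it. We do not know the largest $k<N$ for which the corner generates a free group factor. Building on a recent proof by OpenAI that the free group factors are isomorphic, D.~Shlyakhtenko \cite{Sh2} has shown that the C$^*$-algebra of $n\ge2$ free semicircular variables does not depend on $n$. Our proofs do not use this, but combined with Theorem \ref{thm:main} it implies that all the corner algebras with $2\le k\le cN$ are isomorphic to one another.

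Proposition \ref{prop:transport} makes no reference to $O_N^+$. It would be interesting to apply it to the quantum permutation groups, for which strong convergence is asked about in \cite{Br}, and to find a non-tracial version covering the quantum groups of \cite{BrKi}.

\end{document}
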